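# Functoriality of the F-de Rham complex and the deformations of de Rham cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devalapurkar and Misterka proved Cartier and décalage isomorphisms for the de Rham complex of a formal group law $F$, on the affine line with a fixed coordinate. They asked whether this complex extends to a functor to $E_\infty$-algebras. We show that its cohomology is functorial for every $F$, and we determine exactly when the complex itself is. In height one, both isomorphisms extend naturally to all smooth algebras. In every finite height greater than one, no such functor exists. The main tool is that every functorial deformation of de Rham cohomology over a $p$-nilpotent ring is prismatic.

## 1. Introduction

Let $F$ be a commutative one-dimensional formal group law over a torsion-free ring $R$. Put $A=R[[t]]$ and $\langle m\rangle=[m]_F(t)/t$. Raksit's $F$-de Rham complex is
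$$F\Omega_1=\big(A[x]\to A[x]\,dx\big),\qquad x^m\mapsto\langle m\rangle x^{m-1}dx,\qquad F\Omega_n=F\Omega_1^{\otimes_A n}.$$
The elements $\langle m\rangle$, $m\ge1$, are nonzerodivisors, and
$$\langle a+b\rangle\equiv\langle a\rangle \bmod\langle b\rangle,\qquad \langle ab\rangle/\langle b\rangle\equiv a \bmod t\langle b\rangle. \tag{1}$$

For a prime $p$, let $v$ be the $p$-adic valuation, $R_p$ the $p$-completion of $R$, and $A_p=R_p[[t]]$. Let $\psi$ be the substitution $t\mapsto[p]_F(t)$, and put
$$c_i=\psi^i\langle p\rangle=\langle p^{i+1}\rangle/\langle p^i\rangle .$$
We write $W$ for $p$-typical Witt vectors, with operators $V,\mathrm{Fr}$ and ghost components $w_i$. The complex $\mathrm{Kos}(g)$ is multiplication by $g$ on the base ring, in degrees $0,1$. The category of finitely generated polynomial $k$-algebras is $\mathrm{Poly}_k$. Quotients, tensor products and completions of complexes are derived.

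### Previous results

Theorem B of [DM] proves a Poincaré lemma, a Cartier isomorphism modulo $\langle p\rangle$ and a décalage isomorphism for $F\Omega_1$, and an analogue of a square of Bhatt–Lurie. All of these use a coordinate. Conjecture 4.3.22 of [DM] asks for an extension to a functor from $\mathrm{Poly}_R$ to $E_\infty$-algebras. The authors expected it to be false, but gave no counterexample.

For the multiplicative law over a $\Lambda$-ring, the functor is $q$-de Rham cohomology ([BS, §16]; see [W] for the global statement). Wagner [W] showed that the related $q$-Hodge complex has functorial cohomology modulo $q^m-1$, but no compatible functorial model. I know of no earlier result on the conjecture in finite height greater than one.

Mondal [M] proved that de Rham cohomology of smooth $\mathbf F_p$-algebras has a unique functorial deformation. Lahoti and Manam [LM] proved that the syntomification embeds fully faithfully in the moduli of ring stacks. They showed that a ring stack lies in the image when its multiplicative monoid stack does. These theorems do not classify arbitrary deformations of de Rham cohomology on $\mathbf Z$-algebras, which is what the conjecture requires.

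### New results

**Theorem 1 (all $F$).** The modules $H^*(F\Omega_n)$ and $H^*(F\Omega_n/\langle p^r\rangle)$, $r\geq1$, are the values at $P=\mathbf Z[x_1,\dots,x_n]$ of functors on $\mathrm{Poly}_{\mathbf Z}$. Their reduction maps to $H^*(\Omega^\bullet_P\otimes R)$ and $H^*(\Omega^\bullet_P\otimes R/p^r)$ are natural. The Cartier isomorphism $\Omega_P^*\otimes A/\langle p\rangle\cong H^*(F\Omega_n/\langle p\rangle)$ is natural too.

Section 7 describes these functors explicitly, extending the Cartier isomorphism to all $r$.

For the complex itself we complete at $t$, as one does for $q$-de Rham cohomology. Given $k\to R$, a **functorial model over $k$** is a functor $\Gamma$ from $\mathrm{Poly}_k$ to $t$-complete $E_\infty$-$A$-algebras, with

1. a natural $E_\infty$-equivalence $\Gamma(P)/t\simeq\Omega^\bullet_{P/k}\otimes_kR$, and
2. equivalences $\Gamma(k[x_1,\dots,x_n])\simeq(F\Omega_n)^\wedge_t$ in $D(A)$ lifting it.

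The conjecture concerns $k=R$. A model over any $k$ restricts to one over $\mathbf Z$.

**Theorem 2 (criterion).** The following are equivalent.

- (a) There is a functorial model over $\mathbf Z$.
- (b) For every prime $p$ there is $\xi\in p+W(tA_p)$ with $w_i(\xi)\in A_p^\times c_i$ for all $i\ge0$.
- (c) There is a functorial model over every $k\to R$ such that $k$ is torsion-free and each completion $k_p$ admits a Frobenius lift.

In (c) one may take $k=R$ when $R$ is smooth over $\mathbf Z$ or $\mathbf Z_p$. Some hypothesis on $k$ is necessary (Remark 10).

**Theorem 3 (height one).** Suppose $F$ has height one at every point of $\operatorname{Spec}R/p$. There is a functor $\Gamma$ from all smooth $\mathbf Z$-algebras to $(p,t)$-complete $E_\infty$-$A_p$-algebras, with $\Gamma(\mathbf Z[x_1,\dots,x_n])\simeq(F\Omega_n)^\wedge_{(p,t)}$ and natural isomorphisms
$$\Gamma(S)/t\simeq\Omega_S^\bullet\widehat\otimes R_p,\qquad H^*(\Gamma(S)/\langle p\rangle)\cong\Omega^*_S\widehat\otimes A_p/\langle p\rangle,\qquad (\psi^*\Gamma(S))^\wedge\simeq L\eta_{\langle p\rangle}\Gamma(S).$$

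**Theorem 4 (higher height).** Let $R\to\kappa$ be a map to a field of characteristic $p$ over which $F$ has height $h$, with $2\le h<\infty$. Consider functors $\Gamma$ from $\mathrm{Poly}_{\mathbf Z}$ to $E_\infty$-algebras.

1. Over $\kappa[t]/t^N$, there is a deformation $\Gamma$ of $\Omega^\bullet\otimes\kappa$ with $\Gamma(\mathbf Z[x])\simeq F\Omega_1\otimes_A\kappa[t]/t^N$ as complexes if and only if
$$N\le(p+1)(p^h-1).$$
2. Over $\kappa[[t]]$, no $\Gamma$ has both $\Gamma(\mathbf Z[x])\simeq(F\Omega_1\otimes_A\kappa[[t]])^\wedge_t$ as complexes and a natural isomorphism of graded algebras $H^*(\Gamma(P)/\langle p\rangle)\cong\Omega^*_P\otimes\kappa[[t]]/\langle p\rangle$.

Part 2 does not assume that $\Gamma$ deforms de Rham cohomology. It uses only the functorial Cartier isomorphism, which the conjecture demands.

**Corollary 5.** If a functorial model exists, then $F$ has height $1$ or $\infty$ at every residue field of positive characteristic. Conversely, this condition implies (a)–(c) if all these heights are finite, or if every $R/p$ is a finite product of fields (for example $R=\mathbf Z$, $\mathbf Z[1/N]$ or $\mathbf Z_p$).

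So the conjecture is false for the universal law and for Lubin–Tate laws of height at least two. It is also false for every elliptic curve over every $\mathbf Z[1/N]$, since such a curve has infinitely many supersingular primes [E].

The main tool is the following classification. Let $\Lambda$ be a ring in which $p$ is nilpotent, and let $J$ be a nilpotent ideal. Let $\mathrm{Def}(\Lambda,J)$ be the space of functors $\Gamma$ from $\mathrm{Poly}_{\mathbf Z}$ to $E_\infty$-$\Lambda$-algebras, equipped with an equivalence $\Gamma\otimes_\Lambda\Lambda/J\simeq\Omega^\bullet\otimes\Lambda/J$.

**Theorem 6.** The space $\mathrm{Def}(\Lambda,J)$ is equivalent, compatibly with base change, to the quotient groupoid
$$\big(p+W(J)\big)\big/\big(1+W(J)\big),$$
where the group acts by multiplication. The element $\xi$ corresponds to the prismatic theory $\Delta_\xi$ of §2.

These results strengthen the Cartier and décalage parts of [DM, Theorem B]. I make no new claim about its Poincaré lemma or its Cartesian square.

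## 2. The prismatic theory of a Witt vector

We use the following results of [BS]. Here $(B,(d))$ is a bounded prism with Frobenius $\phi$, and $S$ is $p$-completely smooth over $B/d$.

- **(P1)** Prismatic cohomology $\Delta_{S/B}$ commutes with completed base change of prisms. The algebra $H^*(\Delta_{S/B}/d)$ with its Bockstein is the completed de Rham complex of $S$ over $B/d$ (Theorems 1.8 and 6.3).
- **(P2)** If $d=p$ and $S$ is the Frobenius twist of $S_0/p$, with $S_0$ smooth over $B$, then $\Delta_{S/B}\simeq(\Omega^\bullet_{S_0/B})^\wedge_p$ naturally as $E_\infty$-algebras (Theorem 5.2).
- **(P3)** Frobenius induces $(\phi^*\Delta_{S/B})^\wedge\simeq L\eta_d\Delta_{S/B}$ (Theorem 15.3).

Let $A^0=\mathbf Z_p\{d,\delta(d)^{-1}\}^\wedge_{(p,d)}$ be the universal oriented prism. It is a domain. For a ring $S$, write $\Delta(S)$ for the derived prismatic cohomology of $S\widehat\otimes A^0/d$ over $A^0$.

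- **(P4)** Let $S=W(B)/(f_1,\dots,f_r)$, with $B$ a perfect $\mathbf F_p$-algebra and $p,f_1,\dots,f_r$ a regular sequence. Then $\Delta(S)$ is the completion of the $\delta$-ring $(A^0\otimes W(B))\{y_1,\dots,y_r\}/(dy_i-f_i)_\delta$. It is $d$-torsion-free and completely flat over $A^0$ (Proposition 3.13 and Example 7.9).

We also use that $L\eta_f$ is lax symmetric monoidal, preserves derived completeness and commutes with $f$-completion. Moreover, $(L\eta_fM)/f$ is naturally and multiplicatively the Bockstein complex $H^*(M/f)$. See [BMS1, §6] and [BMS2, §5].

Let $\xi\in p+W(J)$. The $\delta$-map $\mathbf Z_p\{d\}\to W(\Lambda)$ with $d\mapsto\xi$, followed by $w_0$, extends to a ring map $A^0\to\Lambda$. This map sends $\phi^i(d)$ to $w_i(\xi)$. Define
$$\Delta_\xi(S)=\Delta(S)\otimes_{A^0}\Lambda .$$
Modulo $J$, the map factors through the map of prisms $A^0\to\mathbf Z_p$, $d\mapsto p$. So $\Delta_\xi\in\mathrm{Def}(\Lambda,J)$ by (P1) and (P2). For $\xi\in p+W(tA_p)$ we use the same definition with a completed tensor product.

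**Proposition 7.** Compatibly with the unit, $\Delta(\mathbf Z[x])$ is the completion of
$$A^0\oplus\bigoplus_{m\ge1}\mathrm{Kos}\big(d\,\phi(d)\cdots\phi^{v(m)}(d)\big).$$

*Proof.* The prism $A^0\{x\}^\wedge$ maps to every prism of the site, by lifting the image of $x$. Its Čech–Alexander complex is the completion of
$$C^n=A^0\{x,y_1,\dots,y_n\},\qquad x_0=x,\quad x_j-x_{j-1}=d\cdot y_j .$$
Give $\delta^ix$ and $\delta^iy_j$ weight $p^i$. The normalized complex is spanned by the monomials that involve every $y_j$. Its weight $m$ part $C_m$ is therefore a bounded complex of finite free modules, and $C_0=A^0$.

Let $m\ge1$. By (P1), the cohomology of $C_m/d$ is free on $x^m$ in degree $0$ and on the class of $x^{m-1}dx$ in degree $1$. By Nakayama's lemma, $C_m\simeq\mathrm{Kos}(g_m)$ for some $g_m$.

To find $g_m$, consider the complex $D^n=A^0\{x_0,\dots,x_n\}$, which is acyclic in positive weights. Use the variables $x$ and $y_j'=x_j-x_{j-1}$. The natural map $f:D\to C$ sends $y'_j$ to $d\cdot y_j$. Induction gives
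$$\delta^i(d\cdot y)=\phi^i(d)\,\delta^iy+(\text{a polynomial in }y,\dots,\delta^{i-1}y).$$
So $f$ is triangular on monomials, and each factor $\delta^iy_j$ contributes $\phi^i(d)$ to the diagonal entry. By multiplicativity of determinants, $g_m=\prod_n\det(f^n_m)^{(-1)^{n+1}}$ up to a unit.

Put $H(u)=\prod_i(1-u_iT^{p^i})^{-1}$. The signed count of normalized monomials, with $T$ recording weight and $u_i$ recording the factors $\delta^iy_j$, is
$$\sum_n(-1)^nH(1)(H(u)-1)^n=\prod_i\frac{1-u_iT^{p^i}}{1-T^{p^i}} .$$
Applying $-\partial/\partial u_i$ at $u=1$ gives $T^{p^i}/(1-T^{p^i})$. So the exponent of $\phi^i(d)$ in $g_m$ is $1$ if $p^i\mid m$, and $0$ otherwise. ∎

## 3. Proof of Theorem 6

Steps 1 and 2 adapt to $\mathbf Z$-algebras the method of Mondal [M], which encodes a cohomology theory in a quasi-ideal in the sense of Drinfeld [D]. Steps 3 and 4 classify the deformations of this quasi-ideal.

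Put $\mathfrak a=(p)+J$, a nilpotent ideal, and let $\Gamma\in\mathrm{Def}(\Lambda,J)$.

### Step 1. Reduction to discrete rings

Extend $\Gamma$ to animated rings by left Kan extension. It preserves finite coproducts, since it does so modulo $J$. Hence it preserves all colimits. It has a finite filtration with graded pieces
$$S\mapsto \mathrm{dR}_{(S/p)/\mathbf F_p}\otimes_{\mathbf F_p}\mathfrak a^i/\mathfrak a^{i+1}. \tag{2}$$
In particular, it is unchanged by $p$-completing $S$.

Call $S$ a *test ring* if it is $p$-complete and $p$-torsion-free, and $S/p$ is quasiregular semiperfect. (As usual, we bound cardinalities.) For such $S$, the map $W(S^\flat)\to S$ is surjective, and $\mathrm{dR}_{(S/p)/\mathbf F_p}$ is discrete [BMS2, Proposition 8.12]. So $\Gamma(S)$ is a discrete flat $\Lambda$-algebra.

For a polynomial ring $P$, we claim that
$$\Gamma(P)\simeq\lim_{P\to S,\ S\text{ test}}\Gamma(S). \tag{3}$$
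Let $P^\bullet$ be the $p$-completed Čech nerve of $P\to P[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]$. Each $P^j$ is a test ring, and so is each $S\widehat\otimes_PP^j$. Quasisyntomic descent [BMS2, Example 5.12] and (2) give
$$\Gamma(P)=\operatorname{Tot}\Gamma(P^\bullet),\qquad \Gamma(S)=\operatorname{Tot}\Gamma(S\widehat\otimes_PP^\bullet).$$
Here the tensor product in (2) commutes with totalization because the terms are discrete. The functor $S\mapsto S\widehat\otimes_PP^j$, to test rings under $P^j$, is a left adjoint. Therefore $\lim_S\Gamma(S\widehat\otimes_PP^j)=\Gamma(P^j)$, and (3) follows.

On the category of polynomial rings and test rings together, $\Gamma$ is thus left Kan extended from the former and right Kan extended from the latter. So equivalences between two such functors are the same as natural isomorphisms between their restrictions to test rings. In particular, they form a set.

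For $B$ perfect, $\Gamma(W(B))$ is a flat lift of $W(B)\otimes\Lambda/J$, by (P4) with $r=0$. The cotangent complex of this algebra vanishes. So there is a unique identification of lifts $\Gamma(W(B))=W(B)\otimes\Lambda$, natural in $B$ and $\Gamma$.

### Step 2. The quasi-ideal

Let $\mathcal R$ be the right adjoint of $\Gamma$. For a discrete $\Lambda$-algebra $C$, it gives an animated ring with
$$\operatorname{Map}(S,\mathcal R(C))=\operatorname{Map}(\Gamma(S),C).$$
Put $\mathbb W(C)=W(C^\flat)$. Let $\theta:\mathbb W(C)\to C$ be Fontaine's map and $\pi:\mathbb W(C)\to W(C)$ its lift to a $\delta$-map. By Step 1, $\theta$ is adjoint to a natural map $\rho:\mathbb W(C)\to\mathcal R(C)$.

For $B$ perfect, both $\operatorname{Hom}(W(B),\mathbb W(C))$ and $\operatorname{Hom}(W(B),C)$ equal $\operatorname{Hom}(B,C^\flat)$. Hence
$$\text{every map }W(B)\to\mathcal R(C)\text{ lifts uniquely along }\rho. \tag{4}$$

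Let $B_1=\mathbf F_p[z_0,z_1,\dots]_{\rm perf}$ and $z=\sum p^i[z_i]$. The ring $U=W(B_1)/z$ is a test ring. By (4), the map of spaces underlying $\rho$ is evaluation at $z$ on $\operatorname{Map}(W(B_1),\mathcal R(C))$. So the fibre of $\rho$ is represented by the flat affine scheme
$$K_\Gamma=\operatorname{Spec}\Gamma(U).$$
It is a $\mathbb W$-module with a linear map $\partial:K_\Gamma\to\mathbb W$.

For $\Gamma=\Delta_\xi$, ring maps from a $\delta$-ring to $C$ are $\delta$-maps to $W(C)$. So (P4) identifies $K_\Gamma$ with
$$K_\xi=\{(w,y)\in\mathbb W\times W:\ \pi(w)=\xi y\},\qquad\partial(w,y)=w .$$
The module structure is the evident one. Indeed, a map $W(B)/I\to\mathcal R(C)$ induces a $W(B)$-linear map $I\to K_\Gamma(C)$ on fibres. Hence addition and scalar multiplication are induced by
$$U\to W(B_1\otimes B_1)/(z',z''),\ z\mapsto z'+z'',\qquad U\to W(B_1\otimes B_1)/(z''),\ z\mapsto z'z''.$$
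In the $d$-torsion-free rings of (P4), these maps send $y=z/d$ to $y'+y''$ and $z'y''$.

Let $\mathcal K$ be the groupoid of flat affine $\mathbb W$-modules $K$ over $\Lambda$, with a linear map $\partial:K\to\mathbb W$ and an identification of $(K,\partial)$ with $(K_p,\partial)$ modulo $J$.

**Claim.** The functor $\mathrm{Def}(\Lambda,J)\to\mathcal K$ is fully faithful.

The Čech nerve of $\rho$ is the nerve of a groupoid in discrete rings. Its ring of arrows is $\mathbb W\oplus K_\Gamma$, with $kk'=\partial(k)k'$, so it is determined by $(K_\Gamma,\partial)$. Its realization $\mathcal R^0(C)$ is the union of the components of $\mathcal R(C)$ that meet the image of $\rho$. Thus isomorphisms of pairs $(K_\Gamma,\partial)$ are the same as equivalences of the functors $\mathcal R^0$ under $\mathbb W$.

If $S$ is a test ring, every map $S\to\mathcal R(C)$ lands in $\mathcal R^0(C)$, by (4) and the surjectivity of $W(S^\flat)\to S$. So $\Gamma(S)$ corepresents $\operatorname{Map}(S,\mathcal R^0(-))$. By Yoneda and Step 1, an isomorphism of pairs therefore comes from a unique equivalence of functors that is the identity on the rings $W(B)\otimes\Lambda$. The same statement over $\Lambda/J$ matches the identifications modulo $J$. This proves the claim.

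### Step 3. The special fibre

The Teichmüller action grades the coordinate ring of an affine $\mathbb W$-module by $\mathbf Z[1/p]$. On $W$, the coordinate $y_n$ has weight $p^n$. Let $G$ be the group scheme $K_p$ over $\mathbf F_p$.

**Lemma 8.** Every symmetric $2$-cocycle $G\times G\to\mathbf G_a$ is a coboundary. For $n\ge0$, the additive functions on $G$ of weight $p^n$ form a line with basis $y_0^{p^n}$.

*Proof.* The Dieudonné functor $M$ is an exact anti-equivalence from commutative unipotent affine $\mathbf F_p$-groups to $V$-power-torsion Dieudonné modules [DG, V, §1.4]. It sends $\mathbf G_a$ to the Dieudonné ring modulo $V$. So $\operatorname{Hom}(H,\mathbf G_a)$ and $\operatorname{Ext}^1(H,\mathbf G_a)$ are the kernel and cokernel of $V$ on $M(H)$.

The module $M(W)$ is the colimit, along $V$, of the Dieudonné ring modulo $V^n$. Hence $V$ is surjective on it. The same holds for $M(\mathbb W)$, since $\mathbb W=\lim_{\rm Fr}W$ over $\mathbf F_p$. The faithfully flat map $(w,y)\mapsto\pi(w)-py$ gives an exact sequence
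$$0\to M(W)\to M(\mathbb W)\oplus M(W)\to M(G)\to0 .$$
So $V$ is surjective on $M(G)$, which proves the first assertion.

By the snake lemma, every additive function on $G$ extends to $\mathbb W\times W$. The additive functions there are spanned by $y_0^{p^j}$ for $j\ge0$ and $Z^{p^j}$ for $j\in\mathbf Z$, where $Z=\pi(w)_0$. Both have weight $p^j$. On $G$ we have $Z=0$. Finally $y_0^{p^n}\neq0$ on $G$, because $y:G\to W$ is a base change of $\pi$ and so is faithfully flat. ∎

### Step 4. Rigidity

Let $K\in\mathcal K$. A group homomorphism $K\to W$ that preserves weights is automatically $\mathbb W$-linear; compare [LM] for $W$-modules. Indeed, it commutes with all finite sums $\sum p^i[z_i]$, and each function on $\mathbb W\times K$ involves only finitely many $z_i$.

*The projection $y:K_p\to W$ over $\Lambda/J$ lifts to a linear map $Y:K\to W$.* Suppose it has been lifted modulo $\mathfrak a^iJ$, and put $I=\mathfrak a^iJ/\mathfrak a^{i+1}J$. Lift its coordinates to homogeneous functions modulo $\mathfrak a^{i+1}J$. By flatness, the defect
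$$Y(k+k')-Y(k)-Y(k')$$
is a symmetric $2$-cocycle in $W(I\otimes_{\mathbf F_p}\mathcal O(G\times G))$. Since $I^2=0$, addition in this group is coordinatewise. By Lemma 8, the $n$-th coordinate is a coboundary, and we may take the bounding function to have weight $p^n$. Correcting $Y$ by these functions completes the induction.

*Every linear map $f:K\to W$ equals $uY$ for a unique $u\in W(\Lambda)$.* The function $w_n(Y)$ is additive of weight $p^n$ and reduces to $y_0^{p^n}$ modulo $\mathfrak a$. Apply Lemma 8 to the graded pieces $\mathfrak a^i/\mathfrak a^{i+1}\otimes\mathcal O(G)$ of $\mathcal O(K)$. It shows that the additive functions of weight $p^n$ on $K$ form a free $\Lambda$-module on $w_n(Y)$.

If $f_0=\dots=f_{n-1}=0$, then $f_n$ is additive, so $f_n=a\,w_n(Y)$ for a unique $a\in\Lambda$. Subtracting $(V^n[a])Y$ kills this coordinate too. Iterating gives the existence and uniqueness of $u$.

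In particular, $\pi\partial=\xi Y$ for a unique $\xi$, and uniqueness over $\Lambda/J$ gives $\xi\in p+W(J)$. The map $(\partial,Y):K\to K_\xi$ is a map of flat affine schemes and an isomorphism modulo $J$. So it is an isomorphism. The possible lifts $Y$ form a torsor under $1+W(J)$, and replacing $Y$ by $uY$ replaces $\xi$ by $u^{-1}\xi$.

Thus $\mathcal K$ is the quotient groupoid in Theorem 6. The fully faithful functor of Step 2 is essentially surjective, since it sends $\Delta_\xi$ to $K_\xi$. All the constructions commute with base change. ∎

## 4. Proof of Theorem 2

Clearly (c) implies (a).

**(a) implies (b).** Apply Theorem 6 to $\Lambda=A/(p^N,t^N)$ and $J=(t)$, for all $N$. The groups $1+W(J)$ have surjective transition maps, so the Witt vectors and the equivalences can be chosen compatibly. We obtain $\xi\in p+W(tA_p)$ with $\Gamma^\wedge_p\simeq\Delta_\xi$.

Put $a_r=\langle p^r\rangle$ and $b_r=w_0(\xi)\cdots w_{r-1}(\xi)$. Both have constant term $p^r$. It suffices to prove $(a_r)=(b_r)$ for all $r\geq1$.

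By Proposition 7, $H=H^1(\Delta_\xi(\mathbf Z[x]))$ is the cokernel of a diagonal operator on a completed free module. Its entries are $b_{r_m}$, where $r_m=v(m)+1$. Comparison with $F\Omega_1$ shows that $A_p/a_r$ is a direct summand of $H$.

Represent the image of $1$ under the inclusion by a null sequence $(\alpha_m)$. Let $\beta_m\in A_p$ represent the projection of the $m$-th basis vector. Then
$$a_r\alpha_m\in(b_{r_m}),\qquad b_{r_m}\beta_m\in(a_r),\qquad \sum_m\alpha_m\beta_m\equiv1\bmod(p,t),$$
where the sum is finite modulo $(p,t)$.

Every maximal ideal of $A_p$ contains $(p,t)$. After localizing at one, some $\alpha_m\beta_m$ is a unit, so $(a_r)=(b_{r_m})$ locally. Reducing modulo $t$ gives $r_m=r$, because $p$ is a nonunit and a nonzerodivisor there. Hence $(a_r)=(b_r)$.

**(b) implies (c).** Fix $p$ and a Frobenius lift $\phi$ on $k_p$. Consider the bounded prism $B=A^0\widehat\otimes k_p$, and make $B/d$ a $k$-algebra through $\phi$. Map $B$ to $A_p$ using $\xi$ on $A^0$ and the given map $k_p\to R_p$. Put
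$$\Gamma^{(p)}(P)=\Delta_{(P\widehat\otimes_kB/d)/B}\ \widehat\otimes_BA_p .$$
Modulo $t$, the map $B\to A_p$ factors through the map of prisms $B\to k_p$, $d\mapsto p$. So (P1) and (P2) give $\Gamma^{(p)}(P)/t\simeq(\Omega^\bullet_{P/k}\otimes_kR)^\wedge_p$.

Also $\Gamma^{(p)}(k[x])=\Delta_\xi(\mathbf Z[x])$. By Proposition 7 and (b), its weight $m$ summand is $\mathrm{Kos}(\langle pm\rangle)$. The summands of $F\Omega_1$ of weight prime to $p$ are acyclic over $A_p$. Hence, compatibly with units,
$$\Gamma^{(p)}(k[x])\simeq(F\Omega_1)^\wedge_{(p,t)}. \tag{5}$$

We glue by an arithmetic fracture square, as for global $q$-de Rham cohomology. Let $\Gamma(P)$ be the $t$-completion of the pullback of
$$A\otimes\mathbf Q\longrightarrow\Big(\prod_p\Gamma^{(p)}(P)\Big)\otimes\mathbf Q\longleftarrow\prod_p\Gamma^{(p)}(P).$$
Modulo $t$, this is the fracture square of $\Omega^\bullet_{P/k}\otimes_kR$, whose rationalization is $R\otimes\mathbf Q$ by the Poincaré lemma. This gives condition 1 for a functorial model.

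Write $F\Omega_1=A\oplus T$, with $T=\bigoplus_{m\ge1}\mathrm{Kos}(\langle m\rangle)$. Since $(T/t)\otimes\mathbf Q=0$, the fracture squares of $A$ and $T$, together with (5), give $\Gamma(k[x])\simeq(F\Omega_1)^\wedge_t$.

Modulo $t$, this equivalence differs from the one in condition 1 by an automorphism of $R\oplus\bigoplus_m(R/m)[-1]$. The summands are compact. So the automorphism is a column-finite matrix with entries in $R$, $\operatorname{Ext}^1_R(R/m,R)$ and $\operatorname{Hom}_R(R/m,R/m')$. All these entries lift to $A$. For the last type, with $g=\gcd(m,m')$, the generator $m'/g$ lifts to $\langle m'\rangle/\langle g\rangle$.

The lifted matrix is invertible after $t$-completion. Correcting by it gives condition 2 for $n=1$. The general case follows from the Künneth formula, which can be checked modulo $t$. ∎

## 5. Height one

**Lemma 9.** Under the hypothesis of Theorem 3, there is $\xi$ as in (b) at $p$ with $\psi(\xi)\in(1+W(tA_p))\,\mathrm{Fr}(\xi)$.

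*Proof.* The $p$-divisible group of $F$ over $\operatorname{Spf}R_p$ has étale dual of height one. So the isomorphisms $F\cong\widehat{\mathbf G}_m$ form a pro-étale $\mathbf Z_p^\times$-torsor $\operatorname{Spf}R'$. Put $A'=R'[[t]]$. The universal isomorphism is a series $q\in1+tA'^\times$, with $\psi(q)=q^p$ and $g(q)=q^g$ for $g\in\mathbf Z_p^\times$.

Map $\mathbf Z_p[[q-1]]$ to $W(A')$ by $q\mapsto[q]$. Let $\xi'$ and $\gamma_g$ be the images of $(q^p-1)/(q-1)$ and $(q^g-1)/(q-1)$. The units $\gamma_g$ form a continuous cocycle.

Finite projective modules over Witt vectors of $p$-nilpotent rings satisfy faithfully flat descent [Z, §1.3]. So the cocycle defines compatible invertible modules over the rings $W(A/(p^N,t^N))$. Their common reduction to $R/p$ is free, because the linear coefficient of $q$ trivializes the cocycle $g\mapsto g$. The kernels of these reductions lie in the Jacobson radicals, so a generator lifts compatibly. We obtain $u\in W(A')^\times$ with $g(u)\gamma_g=u$.

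Put $\xi=\xi'\psi(u)/u$. Since $g(\xi')=\xi'\psi(\gamma_g)/\gamma_g$, the element $\xi$ is invariant, so it lies in $W(A_p)$. It is $p$ modulo $t$.

Since $q^{p^i}-1$ is a unit times $[p^i]_F(t)$, the element $w_i(\xi)$ is a unit of $A'$ times $c_i$. Since $\psi(\xi')=\mathrm{Fr}(\xi')$, the element $\psi(\xi)$ is a unit of $W(A')$ times $\mathrm{Fr}(\xi)$. These units are ratios of invariant nonzerodivisors, so they are invariant. The last one is $1$ modulo $t$, because $W(R_p)$ is $p$-torsion-free. ∎

*Proof of Theorem 3.* Take $\Gamma=\Delta_\xi$. Its values on polynomial rings are given by (5) and Künneth. The de Rham comparison follows from (P2). The Cartier isomorphism follows by base change from (P1), since the modules $\Omega^i_S$ are flat and $(w_0(\xi))=(\langle p\rangle)$.

By (P3) there is a natural map
$$\Delta_{\mathrm{Fr}(\xi)}(S)\simeq(L\eta_d\Delta(S))\widehat\otimes_{A^0}A_p\longrightarrow L\eta_{\langle p\rangle}\Delta_\xi(S).$$
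Modulo $\langle p\rangle$, the Bockstein description identifies it with the identity of $\Omega_S^\bullet\widehat\otimes A_p/\langle p\rangle$. Both sides are complete, so it is an equivalence. Finally, $(\psi^*\Delta_\xi)^\wedge=\Delta_{\psi(\xi)}\simeq\Delta_{\mathrm{Fr}(\xi)}$ by Lemma 9 and Theorem 6. ∎

**Remark 10.** Even the multiplicative law has no model over $k=R=\mathbf Z[i]$. Suppose $\Gamma$ is one, and take $p=2$. By §4 and (P1),
$$H^0\big(\Gamma(P\otimes k)^\wedge_2/\langle2\rangle\big)\cong P\widehat\otimes\mathbf Z_2[i]$$
naturally in $P\in\mathrm{Poly}_{\mathbf Z}$. For $r\in k$, let $\sigma(r)$ be the image of the class $x$ under the map induced by $k[x]\to k$, $x\mapsto r$. By naturality, $\sigma:k\to\mathbf Z_2[i]$ is a ring map.

Modulo $2$, the class $x$ becomes the de Rham cocycle $x^2$, because the ring scheme $\mathbf G_a$ has no nontrivial automorphisms. So $\sigma(i)\equiv-1\bmod2$. This contradicts $\sigma(i)=\pm i$.

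## 6. Higher height

*Proof of Theorem 4.* Put $e=p^h-1$ and $\Lambda=\kappa[t]/t^N$. For a direct sum of $\Lambda$ and complexes $\mathrm{Kos}(t^j)$, the set of lengths of the nonzero cyclic summands of $H^1$ is an invariant. Call it the *length set*.

Over $\kappa$, the series $\langle p^r\rangle$ has order $p^{rh}-1$. So the length set of $F\Omega_1$ is
$$\{\min(N,\ e(1+p^h+\dots+p^{h(r-1)})):r\ge1\}. \tag{6}$$
By Theorem 6, every deformation is some $\Delta_\xi$. In characteristic $p$ we have $w_i(\xi)=w_0(\xi)^{p^i}$. Let $a$ be the order of $w_0(\xi)$, with $a=N$ if it vanishes. Proposition 7 gives the length set
$$\{\min(N,\ a(1+p+\dots+p^{r-1})):r\ge1\}. \tag{7}$$

Suppose $N>(p+1)e$ and the two sets agree. Their minima give $a=e$. Then $(p+1)e$ belongs to (7) but not to (6), a contradiction.

If $N\le(p+1)e$, take $\xi=p+[t^e]$. Both sets equal $\{\min(e,N),N\}$, and each length occurs countably infinitely often. So the complexes are equivalent. This proves part 1.

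For part 2, suppose $\Gamma$ exists. The Bockstein for $t^e$ is a natural derivation $\beta$ of degree one on $\Omega_P^*\otimes\kappa[t]/t^e$. Write $\beta(x)=f(x)\,dx$. Naturality under $x\mapsto x+y$ shows that $f$ is a constant $c$. Also $\beta(dx)=0$, since $\Omega^2_{\mathbf Z[x]}=0$. So $\beta$ is $c$ times the de Rham differential. The weight $p$ summand of $F\Omega_1$ shows that $\beta$ is nonzero modulo $t$. Hence $c$ is a unit.

It follows that $\Gamma'=L\eta_{t^e}\Gamma$ is an $E_\infty$-deformation of $\Omega^\bullet\otimes\kappa$. The complex $\Gamma'(\mathbf Z[x])$ is a completed sum of $\kappa[[t]]$ and copies of $\mathrm{Kos}(t^{p^{rh}-p^h})$ for all $r\ge2$. For large $N$, its two smallest lengths are $p^he$ and $(p^h+1)p^he$. This contradicts (7), where their ratio would be $p+1$. ∎

*Proof of Corollary 5.* Necessity follows from Theorem 4(1). For the converse, either hypothesis makes $R_p$ a finite product of rings over which $F$ has height one at all points modulo $p$, or satisfies $[p]_F\equiv0\bmod p$. On factors of the first kind, use Lemma 9. On factors of the second kind, each $c_i$ is $p$ times a unit, so $\xi=p$ satisfies (b). ∎

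## 7. Proof of Theorem 1

We identify the cohomology with an algebra defined without coordinates. The argument follows the description of de Rham–Witt complexes by integral forms, due to Deligne, Illusie [I] and Langer–Zink [LZ]. See [BMS1, §11] and [W] for $q$-analogues.

**Reduction to the universal law.** For $a\in\mathbf N^n$, let $L_a$ be the exterior algebra over $\mathbf Z$ on the $d\log x_i$ with $a_i>0$. Identify $a$ with $\sum a_i\,d\log x_i$, and put $v(a)=\min v(a_i)$. The weight $a$ part of $F\Omega_n$ is $x^aA\otimes L_a$, with differential given by wedging with $\sum\langle a_i\rangle d\log x_i$.

By (1) and the Euclidean algorithm, for $a\neq0$ this complex is a sum of shifts of $\mathrm{Kos}(\langle\gcd a\rangle)$. Hence the $F$-de Rham cohomology modules in Theorem 1 commute with base change between torsion-free rings. We may therefore assume that $R$ is the Lazard ring.

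Put $\bar A_r=A/\langle p^r\rangle$. This ring is $p$-torsion-free, since $\langle p^r\rangle$ is nonzero in the domain $A/p$. It is derived $t$-complete and $p^r\in t\bar A_r$, so it is $p$-adically complete. By (1),
$$\bar A_r[1/p]=\prod_{i=1}^rQ_i,\qquad Q_i=(A/c_{i-1})[1/p].$$
Let $e_j$ be the idempotent of the first $j$ factors. For $j\le l\le r$,
$$(\langle p^l\rangle/\langle p^j\rangle)\,e_l=p^{l-j}e_j. \tag{8}$$

**A ghost map.** Consider the functorial graded algebra
$$\mathcal G_r(P)=\prod_{i=1}^r\Omega_P^*\otimes Q_i,$$
with differential $D=(p^{i-r}d)_i$. Put $j(a)=\min(r,v(a))$. Let $[x^a\eta]\in\mathcal G_r(P)$ have components $x^{a/p^i}\eta$ for $i\le j(a)$, and $0$ otherwise. With $j=j(a)$, put
$$N_a=(a/p^j)\wedge L_a+p^{r-j}L_a=\{\eta\in L_a:a\wedge\eta\in p^rL_a\}.$$

In weight $a$, the differential is wedging with $\langle p^j\rangle\tilde\alpha$, where $\tilde\alpha\equiv a/p^j\bmod t\langle p^j\rangle$. If $j<r$, the vector $\tilde\alpha$ has a unit coordinate in $\bar A_r$. If $j=r$, the differential vanishes over $\bar A_r$. In either case, over $\bar A_r$ the cocycles and coboundaries are
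$$\tilde\alpha\wedge L_a+(\langle p^r\rangle/\langle p^j\rangle)L_a\qquad\text{and}\qquad\langle p^j\rangle\tilde\alpha\wedge L_a .$$
Since $\langle p^r\rangle/\langle p^j\rangle$ equals the nonzerodivisor $p^{r-j}$ in $\bar A_j$, the map $x^a\eta\mapsto[x^a\eta]$ is an isomorphism
$$H^*(F\Omega_n/\langle p^r\rangle)\ \cong\ E_r:=\bigoplus_aA\cdot[x^aN_a]\ \subset\ \mathcal G_r(P). \tag{9}$$

**$E_r$ is a differential subalgebra.** It is stable under $D$, since $D[x^a\eta]=[x^ap^{-r}a\wedge\eta]$. For products, put $j=\min(j(a),j(b))$ and $l=j(a+b)$. We claim that $N_aN_b\subset p^{l-j}N_{a+b}$.

If $l=j$, this is the Leibniz rule. If $l>j$, then $j(a)=j(b)=j$, and the claim follows from $p^{r-j}=p^{l-j}p^{r-l}$ and
$$\frac a{p^j}\wedge\frac b{p^j}=p^{l-j}\,\frac a{p^j}\wedge\frac{a+b}{p^l}.$$
For $\eta\in N_a$ and $\eta'\in N_b$, write $\eta\eta'=p^{l-j}\zeta$. Then (8) gives
$$[x^a\eta][x^b\eta']=(\langle p^l\rangle/\langle p^j\rangle)[x^{a+b}\zeta]\in E_r. \tag{10}$$

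**A description without coordinates.** For $f\in P$ and $1\le j\le r$, let $\tau_j(f)\in\mathcal G_r(P)$ have components $p^{r-j}f^{p^{j-i}}$ for $i\le j$, and $0$ otherwise. We claim that

> $E_r$ is the $A$-subalgebra of $\mathcal G_r(P)$ generated by all $\tau_j(f)$ and $D\tau_j(f)$.

If $f$ is a monomial, then $\tau_j(f)\in E_r$ by (8). In general, the $V$-filtration lets us write
$$[f]=\sum n_{s,b}V^s[x^b]\quad\text{in }W_{j+1}(P),\qquad n_{s,b}\in\mathbf Z. \tag{11}$$
Taking ghost components gives $\tau_j(f)=\sum_{s<j}n_{s,b}\tau_{j-s}(x^b)$. So all the generators lie in $E_r$.

Conversely, let $b\ne0$ and $j=j(b)\ge1$. The generated algebra contains
$$f_b=[p^{r-j}x^b]=\tau_j(x^{b/p^j})\qquad\text{and}\qquad\omega_b=[x^b\,b/p^{v(b)}].$$
Indeed, $\omega_b=Df_b$ if $v(b)\le r$. Otherwise $\omega_b=f_{b-b'}Df_{b'}$, with $b'=p^{r-v(b)}b$.

Given $a\ne0$ with $j(a)\geq1$, order the variables so that $v(a_1)=v(a)$. Then $N_a\otimes\mathbf Z_{(p)}$ is spanned by the forms
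$$p^{r-j(a)}d\log x_I\qquad\text{and}\qquad(a/p^{v(a)})\wedge d\log x_I,$$
where $I\subset\operatorname{supp}(a)\setminus\{1\}$. Write $a_I$ for the part of $a$ supported on $I$. Up to units, the corresponding elements of $E_r$ are
$$f_{a-a_I}\prod_{i\in I}\omega_{a_{\{i\}}}\qquad\text{and}\qquad\omega_{a-a_I}\prod_{i\in I}\omega_{a_{\{i\}}}.$$
This proves the claim.

Hence $E_r$ is a subfunctor of $\mathcal G_r$. For $r=1$ it is $\Omega_P^*\otimes\bar A_1$, and (9) is the inverse of the Cartier isomorphism of [DM].

**Reduction modulo $t$.** The map $E_r\to H^*(\Omega_P^\bullet\otimes R/p^r)$ sends $[x^a\eta]$ to the class of $x^a\eta$, for $\eta\in N_a$. It is multiplicative by (10), and it carries $D$ to the Bockstein. By (11), it sends $\tau_j(f)$ to $p^{r-j}f^{p^j}$. So it is natural on generators, hence natural.

**Integral cohomology.** We have $H^0(F\Omega_n)=A$. Let $s\ge1$. By (1), $A/\langle g\rangle=\prod_pA/\langle p^{v_p(g)}\rangle$. This splits $H^s(F\Omega_n)$ as a direct sum over primes. The maps (9) identify the summand for $p$ with the degree $s$ part of
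$$\bigoplus_{a\ne0}A\cdot\big[x^a\,(a/p^{v(a)})\wedge L_a\big]\ \subset\ \lim_rE_r\ \subset\ \prod_{i\ge1}\Omega_P^*\otimes Q_i .$$

In degree $s$, this submodule consists exactly of the elements of $\lim_rE_r$ with finitely many nonzero components. Indeed, such an element involves only finitely many weights $a$, all nonzero. Its weight $a$ part lies in
$$\bar A_{v(a)}\cdot\big((a/p^{v(a)})\wedge L_a+p^{r-v(a)}L_a\big)$$
for all large $r$, and $\bar A_{v(a)}$ is $p$-adically separated.

This description is functorial in $P$, so $H^s(F\Omega_n)$ is a functor. Finally, $H^s(\Omega_P^\bullet\otimes R)$ is a sum of modules $R/g$, so it injects into $\prod_{p,r}H^s(\Omega^\bullet_P\otimes R/p^r)$. The naturality of the integral reduction map therefore follows from the case already proved. ∎
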